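\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Generalized BSDEs with Two Barriers and Stochastic Quadratic Growth:\\
A Proof by One Monotone Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Essaky and Hassani that a generalized
backward stochastic differential equation with two continuous reflecting barriers
has a maximal solution when its driver is continuous with stochastic quadratic
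growth and some semimartingale lies between the barriers. No integrability is
required of the data. The solution is obtained as the limit of one decreasing
sequence of non-reflected Lipschitz equations, in which both barriers are raised
by $2^{-n}$ and penalized. No result on reflected or quadratic equations is used.
\end{abstract}

\noindent\textbf{Key words:} reflected backward stochastic differential equation;
stochastic quadratic growth; maximal solution; penalization.
\medskip

\noindent\textbf{AMS Classification:} 60H10, 60H20.

\section{Introduction}

The theory of nonlinear backward stochastic differential equations (BSDEs) starts
with the theorem of Pardoux and Peng \cite{PP} for Lipschitz drivers. Kobylanski
\cite{Kob} treated drivers of quadratic growth, and Pardoux and Zhang \cite{PZ}
studied generalized equations, which contain an integral against an increasing
process. Reflection on one barrier appears in \cite{EKPPQ}. Cvitani\'c and
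Karatzas \cite{CK} confined the solution between two barriers $L\le U$ and
identified it with the value of a Dynkin game. Existence for two barriers was
later obtained in each of the following settings:

\begin{itemize}
\item a continuous quadratic driver, a bounded terminal value and Mokobodzki's
condition (Bahlali, Hamad\`ene and Mezerdi \cite{BHM});
\item square integrable data, a driver of linear growth and strictly separated
barriers (Hamad\`ene and Hassani \cite{HH});
\item a continuous driver bounded by $\eta_t+C_t|z|^2$ between the barriers, a
semimartingale between the barriers, and no integrability at all (Essaky and
Hassani \cite{EH}).
\end{itemize}

The last result is the subject of this paper. It is the starting point of the
domination method for unbounded quadratic BSDEs \cite{BEO,Bah}. Its proof in
\cite{EH} rests on two theorems about doubly reflected equations: existence for
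Lipschitz coefficients, and a comparison theorem that orders the reflecting
measures as well as the solutions. A doubly indexed family of such equations is
then taken through two successive limits. The extension to discontinuous barriers
in \cite{EHO} also proceeds through reflected Lipschitz equations, and the further
extension in \cite{EHR} is deduced from \cite{EHO}.

Our aim is to prove the theorem of \cite{EH} in full (Theorem \ref{main} below)
with one limit and without any auxiliary reflected equation. From outside we use
only textbook stochastic calculus \cite{RY,JS} and weak compactness in Hilbert
space.

The usual difficulty with penalizing two barriers is that the two penalties push
in opposite directions, so the approximations are not monotone. For instance, the
two-sided scheme of \cite{KRS} is controlled by placing it between two monotone
schemes of reflected equations. We restore monotonicity by raising both barriers
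and the terminal value by $2^{-n}$. We then penalize so strongly that, up to a
stopping time, the $n$-th solution stays above the next lower barrier and below
the previous upper barrier. Wherever two consecutive solutions are in the wrong
order, both penalties then have the favourable sign. Thus the sequence decreases,
and for the same reason it dominates every solution. The convergence of the
martingale parts comes from one energy inequality, in which the quadratic terms
are reduced to the scalar product $Z^n\cdot Z^m$. The rest is done path by path.

Several ingredients are borrowed. The exponential change with a random exponent
is a lighter form of the one in \cite{EH}, which goes back to \cite{Kob}.
Localization by stationary stopping times is used in \cite{BH,EH}, and the
Lipschitz regularization of the driver is that of \cite{LS}. Combining an
exponential test function with weak convergence is Kobylanski's method
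\cite{Kob}. Penalization of reflected BSDEs comes from \cite{EKPPQ,CK}, and
penalties that keep the solution within a prescribed distance of an obstacle are
classical for elliptic problems \cite{KS}. Envelopes similar to \eqref{env} occur
in \cite{EHR}, and \eqref{sko} is a version of the Lipschitz estimate for the
Skorohod map. What we have not found in the literature is the decreasing scheme
\eqref{pen} and the resulting one-step proof.

Section 2 states the problem and makes the exponential change. Section 3
constructs the maximal solution. The appendix proves the two elementary facts on
non-reflected Lipschitz equations that we need.

\section{Setting, assumptions and exponential transformation}

\subsection{Notation and assumptions}

Let $B$ be a $d$-dimensional Brownian motion on $(\Omega,\F,P)$ and let
$(\F_t)_{t\le T}$ be its augmented natural filtration. All processes are
progressively measurable. We write
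\begin{itemize}
\item $\mathcal C$ for the continuous real processes;
\item $\mathcal L^{2,d}$ for the $\R^d$-valued processes $Z$ with
$\int_0^T|Z_s|^2ds<\infty$ a.s.;
\item $\K$ for the nondecreasing processes in $\mathcal C$ that start at $0$;
\item $|V|$ for the total variation process of $V\in\K-\K$.
\end{itemize}
An inequality between differentials is an inequality between random measures. It
holds \emph{on} a set if it holds after multiplication by the indicator of that
set. For $K^+,K^-\in\K$, the notation $dK^+\perp dK^-$ means that, for some
progressive set $D$, we have
$\E\int_0^T1_D\,dK^+=\E\int_0^T1_{D^c}\,dK^-=0$.

The data are barriers $L\le U$ in $\mathcal C$, an $\F_T$-measurable variable
$\xi$ with $L_T\le\xi\le U_T$, processes $A\in\K$ and $R\in\K-\K$, and real
functions $f(t,\omega,y,z)$ and $g(t,\omega,y)$, progressive in $(t,\omega)$ and
continuous in $(y,z)\in\R\times\R^d$.

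\begin{definition}
A solution is a quadruple
$(Y,Z,K^+,K^-)\in\mathcal C\times\mathcal L^{2,d}\times\K\times\K$ such that,
a.s.\ and for all $t\le T$,
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
(i)&\displaystyle Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,ds+\int_t^Tg(s,Y_s)\,dA_s\\[2mm]
&\displaystyle\qquad\quad+\int_t^Td(R+K^+-K^-)_s-\int_t^TZ_s\,dB_s,\\[3mm]
(ii)&L_t\le Y_t\le U_t,\\[1mm]
(iii)&\displaystyle\int_0^T(Y_s-L_s)\,dK^+_s=\int_0^T(U_s-Y_s)\,dK^-_s=0,\\[3mm]
(iv)&dK^+\perp dK^-.
\end{array}\right.
\end{equation}
It is maximal if $Y'\le Y$ for every solution $(Y',Z',K'^+,K'^-)$.
\end{definition}

The assumptions are those of \cite{EH}.
\medskip

\noindent\textbf{(A.1)} There are a process $\eta\ge0$ with
$\int_0^T\eta_s\,ds<\infty$ a.s.\ and $C\in\mathcal C$ such that
$|f(t,y,z)|\le\eta_t+\frac{C_t}2|z|^2$ for $y\in[L_t,U_t]$ and $z\in\R^d$.
\smallskip

\noindent\textbf{(A.2)} $|g(t,y)|\le1$ for $y\in[L_t,U_t]$.
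\smallskip

\noindent\textbf{(A.3)} There is a semimartingale
$S=S_0+V+\int_0^\cdot\alpha_s\,dB_s$, with $V\in\K-\K$ and
$\alpha\in\mathcal L^{2,d}$, such that $L\le S\le U$.
\medskip

\noindent Taking $\eta$ progressive is no restriction, since the smallest
admissible $\eta$ is a countable supremum of progressive processes.

\subsection{The exponential change}

The change of variable has two purposes. It replaces $S$ by a constant, and it
bounds $f$ from above, so that $f$ has Lipschitz majorants. It leads to the
following assumptions.
\medskip

\noindent\textbf{(H.1)} $R=0$ and $0<L\le1\le U$.
\smallskip

\noindent\textbf{(H.2)} There are nonnegative processes $\eta$ and
$C\in\mathcal C$ such that $(1+\eta_t)\,dt\le dA_t$ and
\[
-\eta_t-C_t|z|^2\le f(t,y,z)\le\eta_t,\qquad |g(t,y)|\le1
\qquad\text{for all }(y,z)\in\R\times\R^d.
\]

\begin{proposition}\label{change}
Under \textup{(A.1)--(A.3)}, the solutions of \eqref{eq} are in a bijection,
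preserving the order of first components, with the solutions of an equation of
the same form whose data satisfy \textup{(H.1)--(H.2)}.
\end{proposition}

\begin{proof}
Put $\gamma_t=1+2\max_{s\le t}|C_s|$ and $\Phi_t(y)=e^{\gamma_t(y-S_t)}$. Let
$\bar L=\Phi(L)$, $\bar U=\Phi(U)$ and $\bar\xi=\Phi_T(\xi)$, so that
$0<\bar L\le1\le\bar U$. Let
\[
\bar\eta=\gamma\bar U(\eta+\gamma|\alpha|^2),\qquad
d\bar A=(1+\bar\eta)\,dt+\bar U\big(\gamma\,dA+\gamma\,d|R+V|+(U-L)\,d\gamma\big).
\]
For $\bar y\in[\bar L_t,\bar U_t]$ and $\bar z\in\R^d$, write
$y=\Phi_t^{-1}(\bar y)$ and $z=\alpha_t+\bar z/(\gamma_t\bar y)$, and define
\begin{align*}
\bar f(t,\bar y,\bar z)&=\gamma_t\bar y\Big(f(t,y,z)-\frac{\gamma_t}2|z-\alpha_t|^2\Big),\\
\bar g(t,\bar y)&=\bar y\Big(\gamma_tg(t,y)\frac{dA_t}{d\bar A_t}
+\gamma_t\frac{d(R+V)_t}{d\bar A_t}-(y-S_t)\frac{d\gamma_t}{d\bar A_t}\Big).
\end{align*}
For other values of $\bar y$, use the nearest point of $[\bar L_t,\bar U_t]$. The
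densities are taken predictable \cite[Proposition I.3.13]{JS}. After setting them
to zero on a $d\bar A\,dP$-null set, we have $|\bar g|\le1$. By (A.1),
$|f(t,y,z)|\le\eta_t+\frac{\gamma_t}2|\alpha_t|^2+\frac{\gamma_t}2|z-\alpha_t|^2$,
and therefore $-\bar\eta-|\bar z|^2/\bar L\le\bar f\le\bar\eta$. So the new data,
with $\bar R=0$ and $\bar C=1/\bar L$, satisfy (H.1)--(H.2). Now set
\[
\bar Y=\Phi(Y),\qquad\bar Z=\gamma\bar Y(Z-\alpha),\qquad
d\bar K^\pm=\gamma\bar Y\,dK^\pm .
\]
It\^o's formula for $e^{\gamma(Y-S)}$, and conversely for
$S+\gamma^{-1}\ln\bar Y$, shows that for processes between the barriers $(i)$ is
equivalent to $\bar Y_T=\bar\xi$ together with
\[
-d\bar Y=\bar f(t,\bar Y,\bar Z)\,dt+\bar g(t,\bar Y)\,d\bar A
+d\bar K^+-d\bar K^--\bar Z\,dB .
\]
The order and conditions $(ii)$--$(iv)$ are preserved in both directions, because
$\Phi_t$ is strictly increasing and $\gamma\bar Y$ is continuous and positive.
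\end{proof}

\section{Existence of a maximal solution}

Until Theorem \ref{main} we assume (H.1)--(H.2). We put $\eps_n=2^{-n}$, and $n$
ranges over the integers $n\ge C_0+U_0$ (a constant, since $\F_0$ is trivial).

\subsection{Approximations}

We first regularize the drivers by
\[
f_n(t,y,z)=\sup_{p,q}\{f(t,p,q)-n|y-p|-n|z-q|\},\qquad
g_n(t,y)=\sup_p\{g(t,p)-n|y-p|\}.
\]
These functions are progressive, since the suprema may be taken over rational
points, and they are $n$-Lipschitz in $y$ and in $z$. They satisfy
$f\le f_{n+1}\le f_n\le\eta$ and $g\le g_{n+1}\le g_n\le1$. In particular,
\begin{equation}\label{growth}
|f_n(t,y,z)|\,dt+|g_n(t,y)|\,dA\le2\,dA+C_t|z|^2dt .
\end{equation}
If $(y_n,z_n)\to(y,z)$, then near-maximizers in the suprema lie within $O(1/n)$
of $(y_n,z_n)$. By continuity of $f$ and $g$,
\begin{equation}\label{conv}
f_n(t,y_n,z_n)\to f(t,y,z),\qquad g_n(t,y_n)\to g(t,y).
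\end{equation}

Next we regularize the barriers. For $k>0$, the processes
\begin{equation}\label{env}
\ell^k_t=\max_{s\le t}\{L_s-k(t-s)\},\qquad u^k_t=\min_{s\le t}\{U_s+k(t-s)\}
\end{equation}
are continuous and of finite variation, with $L\le\ell^k\le1\le u^k\le U$,
$d\ell^k\ge-k\,dt$ and $du^k\le k\,dt$. The error
$w^k=\max(\ell^k-L,\,U-u^k)$ vanishes at time $0$. By uniform continuity of the
paths, it tends to $0$ uniformly on $[0,T]$ as $k\to\infty$. Choose constants
$k_n$ with $P(\max_tw^{k_n}_t\ge\eps_n/4)\le2^{-n}$, and put
\[
\sigma_n=\inf\{t:\ w^{k_n}_t\ge\eps_n/4\ \text{ or }\ A_t+C_t+U_t\ge n\}\wedge T,
\qquad\tau_n=\inf_{i\ge n}\sigma_i .
\]
The $\tau_n$ form a nondecreasing sequence of stopping times, and
\begin{equation}\label{loc}
w^{k_n}\le\eps_n/4,\qquad A+C+U\le n\qquad\text{on }[0,\tau_n].
\end{equation}
By the Borel--Cantelli lemma the sequence is \emph{stationary}: a.s., $\tau_n=T$
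for all large $n$.

Finally, let $\kappa_n=4(k_n+2)/\eps_n$ and
$\xi^n=\xi1_{\{\tau_n=T\}}+U_{\tau_n}1_{\{\tau_n<T\}}+\eps_n$. Consider on
$[0,\tau_n]$ the non-reflected equation
\begin{equation}\label{pen}
\left\{\begin{array}{l}
-dY^n=f_n(t,Y^n,Z^n)\,dt+g_n(t,Y^n)\,dA+dK^n-Z^ndB,\qquad Y^n_{\tau_n}=\xi^n,\\[1mm]
dK^n=\kappa_n\big[(L+\eps_n-Y^n)^+-(Y^n-U-\eps_n)^+\big]\,dA,\qquad K^n_0=0.
\end{array}\right.
\end{equation}
By \eqref{loc} and Lemma \ref{exist}, it has a solution with
$\E\max_{t\le\tau_n}|Y^n_t|^2+\E\int_0^{\tau_n}|Z^n|^2dt<\infty$. After $\tau_n$
we keep $Y^n$ and $K^n$ constant and set $Z^n=0$. Note that
\begin{equation}\label{sign}
dK^n\le0\ \text{ on }\{Y^n\ge L+\eps_n\},\qquad
dK^n\ge0\ \text{ on }\{Y^n\le U+\eps_n\}.
\end{equation}

\subsection{The penalized equation for fixed $n$}

\begin{proposition}\label{mono}
On $[0,\tau_n]$ the following hold.
\begin{enumerate}
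\item $L+\eps_{n+1}\le Y^n\le U+2\eps_n$.
\item $Y^{n+1}\le Y^n$, and $Y'\le Y^n$ for every solution $(Y',Z',K'^+,K'^-)$
of \eqref{eq}.
\end{enumerate}
\end{proposition}

\begin{proof}
Each inequality follows from Lemma \ref{comp}, applied on $[0,\tau_n]$ to a
process $\Delta$ written as $-d\Delta=d\Gamma-\zeta\,dB$.

1. Write $k=k_n$. Since $|f_n(t,y,0)|\le\eta_t$, we have
\[
k\,dt+|f_n(t,Y^n,Z^n)|\,dt+|g_n(t,Y^n)|\,dA\le(k+2)\,dA+n|Z^n|\,dt .
\]
Take $\Delta=\ell^k+\eps_n/2-Y^n$. Then $\Delta_{\tau_n}\le0$, by \eqref{loc} and
$\xi^n\ge L_{\tau_n}+\eps_n$. On $\{\Delta>0\}$ we have $Y^n<L+3\eps_n/4$, hence
$dK^n\ge(k+2)\,dA$, and so
\[
d\Gamma=-d\ell^k-f_n\,dt-g_n\,dA-dK^n\le n|Z^n|\,dt=n|\zeta|\,dt .
\]
Thus $\Delta\le0$, which gives the lower bound.

Now take $\Delta=Y^n-u^k-2\eps_n$. Then $\Delta_{\tau_n}\le0$, by \eqref{loc} and
$\xi^n\le U_{\tau_n}+\eps_n$. On $\{\Delta>0\}$ we have $Y^n>U+7\eps_n/4$, hence
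$dK^n\le-(k+2)\,dA$, and so
$d\Gamma=du^k+f_n\,dt+g_n\,dA+dK^n\le n|\zeta|\,dt$. This gives the upper bound.

2. Let $(Y',Z',K')$ be either $(Y^{n+1},Z^{n+1},K^{n+1})$, or a solution of
\eqref{eq} with $K'=K'^+-K'^-$. In both cases the drivers are at most $f_n$ and
$g_n$, and on $[0,\tau_n]$
\[
0\le Y'\le U+\eps_n,\qquad Y'_{\tau_n}\le\xi^n,\qquad
dK'\le0\ \text{ on }\{Y'>L+\eps_{n+1}\}.
\]
In the first case this follows from assertion 1 and \eqref{sign} at rank $n+1$,
and in the second from $(ii)$ and $(iii)$. For the terminal inequality on
$\{\tau_n=T\}$, note that $Y'_T\le\xi+\eps_{n+1}$ there.

Take $\Delta=Y'-Y^n$. On $\{\Delta>0\}$ we have $Y'>Y^n\ge L+\eps_{n+1}$ and
$Y^n<Y'\le U+\eps_n$, so $dK'\le0\le dK^n$. The Lipschitz bounds and $dt\le dA$
then give $d\Gamma\le2n\Delta\,dA+n|\zeta|\,dt$ on this set. Hence $\Delta\le0$.
\end{proof}

Put $Y=\liminf_nY^n$. Almost surely, $Y^n$ decreases to $Y$ on all of $[0,T]$ from
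some rank on. Moreover $L\le Y\le U$, $Y_T=\xi$, and \emph{$Y$ dominates every
solution of \eqref{eq}}. It remains to show that $Y$ comes from a solution. For
this we record that, for $m>n$,
\begin{equation}\label{gap}
dK^n-dK^m\le0\qquad\text{on }[0,\tau_n]\cap\{Y^n-Y^m>2\eps_n\}.
\end{equation}
Indeed, assertion 1 gives $Y^n>L+\eps_n$ and $Y^m<U$ on this set, and
\eqref{sign} applies.

\subsection{Convergence of the martingale parts}

For each $j$, let $H_j$ be the Hilbert space of $\R^d$-valued processes on
$[0,\tau_j]$ with norm $\|Z\|_j^2=\E\int_0^{\tau_j}|Z|^2dt$ and scalar product
$\langle\cdot,\cdot\rangle_j$.

\begin{lemma}\label{bound}
There are constants $c_j$ such that $\|Z^n\|_j^2+\E|K^n|_{\tau_j}\le c_j$ for all
$n\ge j$.
\end{lemma}

\begin{proof}
Let $X=Y^n-1-\eps_n$. On $[0,\tau_j]$ we have $|X|\le j+1$, $C\le j$ and $A\le j$.
Since $L\le1\le U$, \eqref{sign} gives $\sgn(X)\,dK^n=-d|K^n|$. By Tanaka's
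formula and \eqref{growth},
\[
d|X|\ge d|K^n|-2\,dA-j|Z^n|^2dt+\sgn(X)Z^ndB .
\]
Hence, for a martingale $M$,
\[
de^{4j|X|}=4je^{4j|X|}\big(d|X|+2j|Z^n|^2dt\big)
\ge4je^{4j|X|}\big(d|K^n|+j|Z^n|^2dt-2\,dA\big)+dM .
\]
Integrating over $[0,\tau_j]$ and taking expectations gives the claim, with
$c_j=(1+2j)e^{4j(j+1)}$.
\end{proof}

\begin{proposition}\label{strong}
There is $Z\in\mathcal L^{2,d}$ such that $\|Z^n-Z\|_j\to0$ for every $j$.
\end{proposition}

\begin{proof}
Fix $j$. Let $\varphi(x)=(e^{2jx}-1)/j$ and $\psi(x)=\int_0^x\varphi$, so that
$\frac12\psi''=1+j\varphi$. For $m>n\ge j$, put $\Delta=Y^n-Y^m$, which takes
values in $[0,j+1]$ on $[0,\tau_j]$. By \eqref{growth}, we have there
$-d\Delta=d\Gamma-(Z^n-Z^m)\,dB$ with
\[
d\Gamma\le4\,dA+j\big(|Z^n-Z^m|^2+2Z^n\cdot Z^m\big)\,dt+dK^n-dK^m ,
\]
the bracket being equal to $|Z^n|^2+|Z^m|^2$. By \eqref{gap} and Lemma
\ref{bound},
\[
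\E\int_0^{\tau_j}\varphi(\Delta)\,(dK^n-dK^m)\le2c_j\varphi(2\eps_n).
\]
Apply It\^o's formula to $\psi(\Delta)$ and take expectations. The terms
$j\varphi(\Delta)|Z^n-Z^m|^2$ cancel. Dropping $\psi(\Delta_0)\ge0$, we get
\begin{equation}\label{energy}
\|Z^n-Z^m\|_j^2\le\E\psi(\Delta_{\tau_j})+4\E\int_0^{\tau_j}\varphi(\Delta)\,dA
+2c_j\varphi(2\eps_n)+2j\langle\varphi(\Delta)Z^n,Z^m\rangle_j .
\end{equation}
By Lemma \ref{bound}, a subsequence of $(Z^m)$ converges weakly in $H_j$ to some
$Z$. For fixed $n$, dominated convergence gives
$\varphi(Y^n-Y^m)Z^n\to\varphi(Y^n-Y)Z^n$ strongly in $H_j$. As the norm is weakly
lower semicontinuous, \eqref{energy} remains true with $(Y,Z)$ in place of
$(Y^m,Z^m)$. Its last term is then at most
$2j\sqrt{c_j}\,\|\varphi(Y^n-Y)Z\|_j$. Now let $n\to\infty$. Every term on the
right tends to $0$, by dominated convergence, so $Z^n\to Z$ in $H_j$.

The limits for different $j$ agree on their common domain. By stationarity they
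define a process $Z\in\mathcal L^{2,d}$.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{reduced}
Under \textup{(H.1)--(H.2)}, equation \eqref{eq} has a maximal solution, whose
first two components are $Y$ and $Z$.
\end{theorem}

\begin{proof}
Choose increasing integers $n_j\ge j$ with $\|Z^{n_j}-Z\|_j^2\le2^{-j}$. From now
on, $n$ and $m$ run through this subsequence. By Doob's inequality and
stationarity, almost surely
\[
\sum_n\Big(\int_0^T|Z^n-Z|^2dt+\max_{t\le T}\Big|\int_0^t(Z^n-Z)\,dB\Big|^2\Big)<\infty .
\]
Fix such a path, and take $n$ so large that $\tau_n=T$. Then $Z^n_t\to Z_t$ for
almost every $t$, and $\sup_n|Z^n_t|^2$ is integrable on $[0,T]$. By
\eqref{growth}, \eqref{conv} and dominated convergence,
\[
G^n_t:=\int_0^tf_n(s,Y^n_s,Z^n_s)\,ds+\int_0^tg_n(s,Y^n_s)\,dA_s-\int_0^tZ^n_s\,dB_s
\]
converges uniformly to the same expression $G_t$ formed with $f,g,Y,Z$. Equation
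\eqref{pen} reads $Y^n=Y^n_0-G^n-K^n$.

\emph{Continuity of $Y$.} Let $m>n$ and $t\le T$. Let $r$ be the first time in
$[t,T]$ at which $Y^n-Y^m\le2\eps_n$. It exists because
$Y^n_T-Y^m_T\le\eps_n$. By \eqref{gap}, $K^n-K^m$ is nonincreasing on $[t,r]$.
Hence
\begin{equation}\label{sko}
0\le Y^n_t-Y^m_t\le2\eps_n+2\max_{s\le T}|G^n_s-G^m_s| .
\end{equation}
So $Y^n\to Y$ uniformly. Thus $Y\in\mathcal C$, and $K^n$ converges uniformly to
the continuous adapted process $K:=Y_0-Y-G$.

\emph{The reflecting processes.} Total variation is lower semicontinuous, so
Fatou's lemma and Lemma \ref{bound} give $\E|K|_{\tau_j}\le c_j$. By stationarity,
$|K|_T<\infty$ a.s. Put $K^\pm=\frac12(|K|\pm K)\in\K$. Then $(i)$ holds, and
$(ii)$ is already known. Condition $(iv)$ holds with $D=\{h<0\}$, where $h$ is a
predictable density of $dK$ with respect to $d|K|$.

\emph{The Skorohod conditions.} On a compact interval where $Y>L$, we have
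$Y^n\ge Y>L+\eps_n$ for large $n$. By \eqref{sign}, $K^n$ is nonincreasing on this
interval, hence so is $K$, and $dK^+$ vanishes there. On a compact interval where
$Y<U$, uniform convergence gives $Y^n<U$ for large $n$, and in the same way $dK^-$
vanishes there. The relatively open sets $\{Y>L\}$ and $\{Y<U\}$ are countable
unions of such intervals, so $(iii)$ holds.

Thus $(Y,Z,K^+,K^-)$ is a solution. It is maximal by Proposition \ref{mono}.
\end{proof}

\subsection{Return to the original equation}

\begin{theorem}[Essaky and Hassani \cite{EH}]\label{main}
Under \textup{(A.1)--(A.3)}, equation \eqref{eq} has a maximal solution.
\end{theorem}

\begin{proof}
Apply Theorem \ref{reduced} to the transformed data, and carry the maximal
solution back by Proposition \ref{change}.
\end{proof}

\appendix
\section*{Appendix}

The two lemmas below are standard (compare \cite{PP,PZ}); we prove them in the
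form used above. In both, $A\in\K$ satisfies $dt\le dA$, $\tau\le T$ is a stopping
time with $A_\tau$ bounded, $c>0$ is a constant, and all processes are considered
on $[0,\tau]$.

\section{A comparison lemma}

\begin{lemma}\label{comp}
Let $-d\Delta=d\Gamma-\zeta\,dB$, where $\Gamma\in\K-\K$,
$\zeta\in\mathcal L^{2,d}$ and $\E\max_t\Delta_t^2<\infty$. If $\Delta_\tau\le0$
and $d\Gamma\le c\Delta\,dA+c|\zeta|\,dt$ on $\{\Delta>0\}$, then $\Delta\le0$.
\end{lemma}

\begin{proof}
Let $\beta=2c+c^2$. By the It\^o--Tanaka formula, the finite variation part of
$N=e^{\beta A}(\Delta^+)^2$ has differential
\[
e^{\beta A}1_{\{\Delta>0\}}\big(\beta\Delta^2dA-2\Delta\,d\Gamma+|\zeta|^2dt\big)
\ge e^{\beta A}1_{\{\Delta>0\}}\big(c\Delta-|\zeta|\big)^2dt\ge0 .
\]
So $N$ is a local submartingale with integrable maximum, hence a submartingale.
Since $N\ge0$ and $N_\tau=0$, we have $N=0$.
\end{proof}

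\section{Existence for Lipschitz coefficients}

\begin{lemma}\label{exist}
Let $F(t,y,z)$ and $h(t,y)$ be progressive and $c$-Lipschitz in $y$ and in $z$.
Let $\theta$ be $\F_\tau$-measurable. Suppose that $\theta$ and
$\int_0^\tau|F(t,0,0)|\,dt+\int_0^\tau|h(t,0)|\,dA$ are bounded. Then
\[
-dY=F(t,Y,Z)\,dt+h(t,Y)\,dA-Z\,dB,\qquad Y_\tau=\theta,
\]
has a solution with $Y$ continuous and
$\E\max_tY_t^2+\E\int_0^\tau|Z|^2dt<\infty$.
\end{lemma}

\begin{proof}
Let $\beta=1+10c^2$, and consider the Hilbert space of progressive pairs with norm
$\|(y,z)\|^2=\E\int_0^\tau e^{\beta A}(y^2dA+|z|^2dt)$. For $(y,z)$ in this space,
put $I_t=\int_0^tF(s,y_s,z_s)\,ds+\int_0^th(s,y_s)\,dA_s$. By the Cauchy--Schwarz
inequality, $\E\max_tI_t^2<\infty$. Define $(Y,Z)$ by martingale representation:
\[
Y_t+I_t=\E[\theta+I_\tau\mid\F_t]=Y_0+\int_0^tZ_s\,dB_s .
\]
This pair has the stated continuity and integrability. If $\delta$ denotes the
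difference corresponding to two inputs, It\^o's formula for
$e^{\beta A}(\delta Y)^2$ gives
\begin{align*}
\E\int_0^\tau e^{\beta A}\big(\beta(\delta Y)^2dA+|\delta Z|^2dt\big)
&\le2c\,\E\int_0^\tau e^{\beta A}|\delta Y|\big(2|\delta y|\,dA+|\delta z|\,dt\big)\\
&\le10c^2\,\E\int_0^\tau e^{\beta A}(\delta Y)^2dA+\tfrac12\|(\delta y,\delta z)\|^2 .
\end{align*}
So $(y,z)\mapsto(Y,Z)$ is a contraction, and its fixed point is a solution.
\end{proof}

\end{document}
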